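\documentclass[12pt, reqno]{amsart}
\usepackage[margin=2.1cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\e}{\epsilon}
\newcommand{\hX}{\widehat{X}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

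\title[Riemann-Hilbert problems and poles of Painlev\'e I]{Donaldson-Thomas Riemann-Hilbert problems and poles of Painlev\'e I}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Donaldson-Thomas invariants of a stability condition define a non-linear Riemann-Hilbert problem, due to Bridgeland, which depends on a constant term in an algebraic torus. We show that for every Dynkin quiver of rank at least two, and almost every constant term, this problem has no holomorphic solution. This remains true if one allows all poles which can be removed by cluster mutations. For the A$_2$ quiver we use poles of the Painlev\'e I equation to classify the solutions in this larger class. They correspond to certain rational curves, and they are not determined by their constant terms. We also determine how far the condition of polynomial growth at infinity must be relaxed in this case: the constant terms first fill an open set at exponential order $1/6$.
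\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a class of non-linear Riemann-Hilbert (RH) problems which Bridgeland \cite{RHDT} attached to the Donaldson-Thomas (DT) invariants of a three-dimensional Calabi-Yau (CY$_3$) category. The unknown is a piecewise holomorphic map from $\bC^*$ to an algebraic torus. Its jumps are fixed by the DT invariants. Its behaviour at $\e=0$ is fixed by the central charge and a point $\xi$ of the torus, called the constant term. At $\e=\infty$ it must grow at most polynomially. Families of solutions with varying $\xi$ are the intended source of Joyce structures on spaces of stability conditions \cite{RHDT2}. The questions of existence and uniqueness were left open in \cite{RHDT}.

When the BPS structure is finite and uncoupled there are solutions in terms of gamma functions, found in \cite{RHDT} for special $\xi$, and by Barbieri \cite{Barb}, allowing poles, for general $\xi$. In the coupled case there are formal series solutions \cite{AP}. For categories associated to surfaces, Allegretti \cite{All} found meromorphic solutions for one distinguished $\xi$, omitting the condition at infinity unless the surface is closed. The closest earlier work is that of Bridgeland and Masoero \cite{A2} on the A$_2$ quiver. They showed that the monodromy of the deformed cubic oscillator has the correct jumps and the correct behaviour at $\e=0$, for a dense set of $\xi$. They also pointed out that no characterisation of this solution was known. The behaviour of such solutions at $\e=\infty$ is raised as an open problem in \cite[Section 5.3]{JT}.

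We answer the existence question in the negative. For each Dynkin quiver of rank at least two, and each generic stability condition, the constant terms of holomorphic solutions form a set of measure zero. The same is true for the meromorphic solutions which define holomorphic maps to the cluster variety; we call these regular. For the A$_2$ quiver we find all regular solutions, show that uniqueness fails for them, and compute the least order of growth at infinity which allows an open set of constant terms. One consequence is a correction to \cite{A2}. A finite limit at $\e=\infty$ is asserted there for all the monodromy solutions (Section 1.3 of the arXiv version), but it exists only on a hypersurface in their parameter space.

Our starting point is an idea of Bridgeland and Del Monte \cite{BD}. They studied a Joyce structure near its zero section by following the isomonodromic flows to a pole of the Painlev\'e equation. We apply this to an unknown solution of the RH problem. For small $\e$ we show that any solution is the monodromy of a Painlev\'e I transcendent having a pole at distance $O(\e)$ from a fixed time. Flowing back from the pole turns the solution into a rational curve in Okamoto's space of initial conditions. For other Dynkin quivers we replace the pole by an abstract local model at $\e=0$. A solution again becomes a compact curve, and the growth condition obstructs its deformations.

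\subsection*{Plan of the paper}
Section \ref{sec:pain} shows, in the case of Painlev\'e I, what goes wrong at infinity. Section \ref{sec:results} gives the definitions and the main theorems. Local models at $\e=0$ are introduced in Section \ref{sec:local}. Section \ref{sec:A2} contains the classification for the A$_2$ quiver, and Section \ref{sec:dynkin} the non-existence theorem for Dynkin quivers. In Section \ref{sec:growth} we consider weaker growth conditions.

\section{Painlev\'e pencils at infinity}
\label{sec:pain}

It may help to see the obstruction first in a familiar setting. The deformed cubic oscillator is the equation
\begin{equation}\label{dco}
y''(x)=\bigg(\frac{x^3+tx+H}{\e^2}-\frac{p}{\e(x-q)}+\frac{3}{4(x-q)^2}\bigg)y(x),\qquad H=p^2-q^3-tq.
\end{equation}
Its Stokes data are constant along solutions of the Painlev\'e I system
\begin{equation}\label{PI}
\e\,\frac{dq}{dt}=2p,\qquad \e\,\frac{dp}{dt}=3q^2+t.
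\end{equation}
Writing $w=\e^{-1/5}$, both equations reduce to the case $\e=1$ under the rescaling
\begin{equation}\label{scale}
(x,t,q,p,H)\mapsto (w^2x,\,w^4t,\,w^2q,\,w^3p,\,w^6H).
\end{equation}

The pencils of \cite{A2,BD} are obtained by fixing $t$ and $q$ and replacing $p$ by $p+\e r$. On a fixed spectral curve there are then two parameters, the point $(q,p)$ and the number $r$, and these account for the two components of the constant term. The rescaled momentum is $w^3p+w^{-2}r$. It converges as $\e\to\infty$ only if $r=0$.

One might try to repair this by letting $q$ and $p$ depend on $\e$ in a more complicated way. They may even have poles, because at a pole of a solution of \eqref{PI} the equation \eqref{dco} degenerates to an ordinary cubic oscillator with the same Stokes data. We will see that every regular solution of the RH problem is of this kind, and that poles do give new solutions. However, they never restore the missing parameter.

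\section{Statement of results}
\label{sec:results}

We first recall the RH problem for the class of BPS structures that we need, and then state the main theorems.

\subsection{BPS structures of cluster type}
Let $\Gamma\cong\bZ^n$ be a lattice with a skew-symmetric form $\pair{-}{-}$. Let $\bT=\Hom(\Gamma,\bC^*)$, with characters $y_\delta$ for $\delta\in\Gamma$. Each $\gamma\in\Gamma$ defines a birational automorphism $S_\gamma$ of $\bT$ by
\begin{equation}\label{S}
S_\gamma^*(y_\delta)=y_\delta\cdot(1+y_\gamma)^{\pair{\gamma}{\delta}}.
\end{equation}
Since $\pair{\gamma}{\gamma}=0$, this map has Jacobian $1$ in logarithmic co-ordinates.

A seed is a basis $(e_1,\dots,e_n)$ of $\Gamma$. Its mutation at $e_k$ replaces $e_k$ by $-e_k$, and every other $e_i$ by $e_i+[\pair{e_i}{e_k}]_+\,e_k$, where $[c]_+=\max(c,0)$. We also refer to the accompanying map $S_{e_k}$ as a mutation. In the bases given by the two seeds it is the usual mutation of $Y$-variables \cite{FZ4}, with exchange matrix $b_{ij}=\pair{e_j}{e_i}$.

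A finite BPS structure consists of a homomorphism $Z\colon\Gamma\to\bC$ and finitely many non-zero numbers $\Omega(\gamma)=\Omega(-\gamma)$. The classes with $\Omega(\gamma)\neq0$, and the rays through the corresponding points $Z(\gamma)\in\bC^*$, are called active. We list the active rays clockwise as $\ell_1,\dots,\ell_{2m}$ and extend the labelling periodically.

\begin{defn}
The BPS structure is of cluster type if each $\ell_j$ carries a single active class $\gamma_j$, with $\Omega(\gamma_j)=1$, and if $\gamma_1,\dots,\gamma_m$ is a maximal green sequence for some seed $\mathbf{s}_0$. That is, these classes are non-negative combinations of the elements of $\mathbf{s}_0$, and mutating at them in turn gives seeds $\mathbf{s}_1,\dots,\mathbf{s}_m$ with $\mathbf{s}_m=-\mathbf{s}_0$ up to order.
\end{defn}

Since $\gamma_{j+m}=-\gamma_j$ the sequence of seeds continues periodically. We put $S_j=S_{\gamma_j}$, and call
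\begin{equation}
\bS=S_{2m}\circ\dots\circ S_1
\end{equation}
the monodromy. We always assume $\bS\neq\id$. Then $m\geq2$, so the closed sector $\Delta_j\subset\bC^*$ between $\ell_j$ and $\ell_{j+1}$ has angle less than $\pi$.

\subsection{The Riemann-Hilbert problem}

\begin{problem}[\cite{RHDT}]\label{RH}
Given $\xi\in\bT$, find maps $X_j$ to $\bT$, periodic in $j$ and meromorphic on a neighbourhood of $\Delta_j$ in $\bC^*$, such that
\begin{itemize}
\item[(RH1)] $X_j=S_j\circ X_{j-1}$ near $\ell_j$;
\item[(RH2)] $e^{Z/\e}\cdot X_j(\e)\to\xi$ as $\e\to0$ in $\Delta_j$;
\item[(RH3)] for each $\delta\in\Gamma$ there is $k>0$ with $|\e|^{-k}<|y_\delta(X_j(\e))|<|\e|^k$ for all large $\e\in\Delta_j$.
\end{itemize}
\end{problem}

In \cite{RHDT} the target is a twisted torus, with twisted characters $x_\delta$. Its point $\sigma$ with value $-1$ on $\mathbf{s}_0$ takes the value $-1$ on every mutated seed. Putting $y_\delta=\sigma(\delta)x_\delta$ then gives the formulation above. The problem is also often stated with a map on the half-plane centred on each non-active ray. Restricting the map for the bisector of $\Delta_j$ to $\Delta_j$ gives a solution of Problem \ref{RH}, so our non-existence theorem covers that version too.

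\begin{defn}
A solution is regular if for each $j$ and each $\e_0\in\Delta_j$ there is a composite $\Phi$ of mutations, starting from $\mathbf{s}_j$, such that $\Phi\circ X_j$ is a holomorphic map to $\bT$ near $\e_0$.
\end{defn}

Holomorphic solutions, which are the ones originally asked for in \cite{RHDT}, are regular. So are the meromorphic maps constructed in \cite{A2}, since they come from holomorphic maps to the cluster variety.

\subsection{Dynkin case}
The following results are proved in Section \ref{sec:dynkin}.

\begin{thm}\label{main}
Consider a BPS structure of cluster type whose monodromy has finite order $N>1$. Then the set of $\xi\in\bT$ for which Problem \ref{RH} has a regular solution is contained in a countable union of locally closed complex submanifolds of positive codimension. In particular it has measure zero in $\bT$, and it meets the compact torus $\Hom(\Gamma,U(1))$ in a set of Haar measure zero.
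\end{thm}

We call a stability condition generic if non-isomorphic stable objects have distinct phases.

\begin{cor}\label{ADE}
Take a Dynkin quiver of type A$_n$ with $n\geq2$, D$_n$, E$_6$, E$_7$ or E$_8$, and a generic stability condition in the principal component for its CY$_3$ category. Then for almost every constant term, and also for almost every unitary constant term, the RH problem has no regular solution, and hence no holomorphic solution.
\end{cor}

\subsection{A$_2$ case}\label{sec:statA2}
Here a stability condition gives a smooth curve $y^2=x^3+ax+b$. The lattice $\Gamma$ is its first homology group, and $Z$ is given by the periods of $y\,dx$. We fix $(a,b)$ so that the image of $Z$ does not lie in a real line. For rational functions $q(\e)$ and $p(\e)$ we write
\begin{equation}
H=p^2-q^3-aq,\qquad h=H+\e\,\frac{p}{q}.
\end{equation}

\begin{defn}
The pair $(q,p)$ is admissible if
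\begin{itemize}
\item[(i)] every pole of $p$ in $\bP^1$ is a pole of $q$;
\item[(ii)] $h$ is holomorphic at each pole of $q$ in $\bC$, and $h=O(\e)$ at $\e=\infty$ if $q$ has a pole there;
\item[(iii)] $H(0)=b$ if $q$ is holomorphic at $0$, and $h(0)=b$ otherwise.
\end{itemize}
\end{defn}

\begin{thm}\label{class}
The regular solutions of the A$_2$ problem, for all constant terms together, are given without repetition by the Fock-Goncharov co-ordinates of the following equations:
\begin{itemize}
\item[(i)] $y''=\e^{-2}(x^3+ax+b+\e\beta)\,y$, with $\beta\in\bC$;
\item[(ii)] the equation \eqref{dco} with $t=a$ and $(q,p)$ an admissible pair.
\end{itemize}
\end{thm}

\begin{cor}\label{corA2}
\begin{itemize}
\item[(i)] Take $q,p,r\in\bC$ with $p^2=q^3+aq+b$. The pencil $(q,p+\e r)$ always satisfies (RH1) and (RH2). It satisfies (RH3) if and only if $r=0$.
\item[(ii)] For each $(a,b)$ there are two distinct regular solutions with the same constant term.
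\end{itemize}
\end{cor}

\subsection{Growth at infinity}
A regular solution of (RH1) for the A$_2$ quiver has five Stokes multipliers $s_k$, which are holomorphic functions of $\e^{-1/5}\in\bC^*$. Let $E_d\subset\bT$ be the set of constant terms of regular solutions of (RH1) and (RH2) with $\log^+|s_k|=O(|\e|^d)$ as $\e\to\infty$.

\begin{thm}\label{growth}
\begin{itemize}
\item[(i)] The bound $\log^+|s_k|=o(|\e|^{1/6})$ implies (RH3). Hence $E_d$ has measure zero for $d<1/6$.
\item[(ii)] The set $E_{1/6}$ contains a neighbourhood of the identity.
\item[(iii)] $E_{1/4}=\bT$.
\end{itemize}
\end{thm}

\begin{remark}
We make no claim about meromorphic solutions with poles that cannot be removed by mutations. We also do not decide which solutions in Theorem \ref{class} are free of poles, so Corollary \ref{corA2}(ii) leaves open the uniqueness of holomorphic solutions when they exist.
\end{remark}

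\section{Approach via local models}
\label{sec:local}

In this section we describe all solutions of (RH1) and (RH2) near $\e=0$ in terms of one reference family. Use a basis of $\Gamma$ to identify $\Hom(\Gamma,\bC)$ with $\bC^n$. Let $B\subset\bC^n$ be an open ball of radius at most $1$, and let $2B$ be the concentric ball of twice the radius.

A \emph{local model} over $B$ is a family of $\bT$-valued maps $X_j^\theta(\e)$, holomorphic in $\theta\in2B$ and in small $\e$ near $\Delta_j$, which satisfies (RH1) and
\begin{equation}\label{model}
X^\theta_j(\e)=\exp\big(-Z/\e+\theta+O(\e)\big)
\end{equation}
uniformly. By Cauchy's estimates the derivative in $\theta$ of the exponent is $\id+O(\e)$ on $B$. So $\theta\mapsto X_j^\theta(\e)$ is an open embedding of $B$ for all small $\e$.

\begin{lemma}\label{exist}
A local model exists over every such ball.
\end{lemma}

\begin{proof}
We truncate the integral equation of \cite{GMN1,G}. Write $y_\delta=\exp(-Z(\delta)/\e+\theta(\delta)+\phi_\delta(\e))$ and consider
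\begin{equation}\label{tba}
\phi_\delta(\e)=-\frac{1}{2\pi i}\sum_{j=1}^{2m}\pair{\gamma_j}{\delta}\int_{\ell_j\cap\{|\zeta|\leq\rho\}}\frac{\e\,\log(1+y_{\gamma_j}(\zeta))}{\zeta(\zeta-\e)}\,d\zeta.
\end{equation}
Take as unknowns the bounded continuous functions $\phi_{\gamma_i}$ on $\ell_i\cap\{|\e|\leq\rho\}$. The $i$-th integral does not occur in the equation for $\phi_{\gamma_i}$. In the other integrals $\zeta$ and $\e$ lie on different rays, so the kernel is bounded by $C\min(|\zeta|^{-1},|\e||\zeta|^{-2})$. If all unknowns are bounded by $1$, then $|y_{\gamma_j}(\zeta)|\leq Ce^{-c/|\zeta|}$ on $\ell_j$, uniformly for $\theta\in2B$. Thus for small $\rho$ the equation defines a contraction of the unit ball. Its fixed point is holomorphic in $\theta$, and \eqref{tba} then defines every $\phi_\delta$ between the rays.

The function $\phi_{\gamma_j}$ is holomorphic and bounded in a sector around $\ell_j$. We may therefore bend the $j$-th contour to either side. This continues $\phi_\delta$ across $\ell_j$ for $|\e|\leq\rho/2$, with the uniform bound $O(\e)$. By the residue theorem the continuations from the two sides differ by $\pair{\gamma_j}{\delta}\log(1+y_{\gamma_j})$, which is (RH1).
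\end{proof}

\begin{lemma}\label{straight}
Fix a local model over $B$ and a point $\theta_0\in B$. Maps $X_j$ satisfy (RH1) for small $\e$, and (RH2) with $\xi=e^{\theta_0}$, if and only if
\begin{equation}
X_j(\e)=X_j^{\theta(\e)}(\e)
\end{equation}
for all $j$ and all small $\e$, where $\theta(\e)$ is holomorphic at $\e=0$ and $\theta(0)=\theta_0$.
\end{lemma}

\begin{proof}
Sufficiency is clear. Conversely, (RH2), \eqref{model} and the inverse function theorem give, for small $\e\in\Delta_j$, a unique $\theta_j(\e)\in B$ with $X_j(\e)=X_j^{\theta_j(\e)}(\e)$. It is holomorphic in $\e$ and tends to $\theta_0$. Both $X$ and the model satisfy (RH1), so uniqueness gives $\theta_j=\theta_{j-1}$ along $\ell_j$. The $\theta_j$ therefore form a single holomorphic function on a punctured disc, and the singularity at $0$ is removable.
\end{proof}

\section{First case: the A$_2$ quiver}
\label{sec:A2}

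In this section we prove Theorem \ref{class} and Corollary \ref{corA2}. We keep the point $(a,b)$ of Section \ref{sec:statA2} fixed, and put $w=\e^{-1/5}$ and $\omega=e^{2\pi i/5}$.

\subsection{Cubic oscillator}
We use the following standard description of the Stokes data \cite{Sib,GMN2,A2}. Suitably normalised and ordered, the Stokes multipliers of a cubic oscillator define a point of the smooth surface
\begin{equation}
V=\big\{(s_k)_{k\in\bZ/5}: s_{k-1}s_{k+1}=1+s_k\big\}.
\end{equation}
This surface is the union of the five cluster tori $\{s_ks_{k+1}\neq0\}$. The Stokes data of $y''=(x^3+Ax+B)y$ give a holomorphic map $M\colon\bC^2\to V$ with
\begin{equation}\label{equi}
M(\omega^4A,\omega^6B)=\mu\, M(A,B),
\end{equation}
where $\mu$ generates the cyclic permutations of the $s_k$. The Stokes data of $y''=\e^{-2}(x^3+ax+b)y$ are $M(w^4a,w^6b)$.

For each $j\in\bZ$, the Fock-Goncharov co-ordinates of the WKB triangulation for the sector $\Delta_j$ give an isomorphism $\chi_j$ from one of the cluster tori to $\bT$. These satisfy $\chi_j=S_j\circ\chi_{j-1}$ and $\chi_{j+2m}\circ\mu=\chi_j$. It follows that the regular solutions of (RH1) are of the form $X_j=\chi_j\circ Y$, where
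\begin{equation}\label{Y}
Y\colon\bC^*\to V\ \text{ is holomorphic},\qquad Y(\omega w)=\mu\,Y(w).
\end{equation}
Conversely, any such $Y$ for which the maps $\chi_j\circ Y$ are defined gives a regular solution of (RH1).

The WKB approximation (see \cite{All2} and \cite[Appendix]{A2}) gives
\begin{equation}\label{wkb}
\chi_j\big(M(w^4a',w^6b')\big)=\exp\big(-Z_{a',b'}/\e+O(\e)\big)
\end{equation}
for $\e$ in a slightly enlarged copy of $\Delta_j$. We need this uniformly for $(a',b')$ near $(a,b)$, so let us explain why it is uniform. Put $Q=x^3+a'x+b'$. Each co-ordinate is a product of powers of Wronskians of subdominant solutions. Each Wronskian is estimated along a fixed horizontal trajectory of $(x^3+ax+b)\,dx^2$, taken for the phase of the bisector of $\Delta_j$. Since $\Delta_j$ has angle less than $\pi$, the function $\operatorname{Re}(\e^{-1}\int\sqrt{Q}\,dx)$ is monotone on this path for all the parameters in question. The Liouville-Green error is then bounded by a multiple of $|\e|\int|Q^{-1/4}(Q^{-1/4})''|\,|dx|$, by \cite[Chapter 6, Theorem 11.1]{Olver}, and this integral is uniformly bounded.

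By the Legendre relation the linear map
\begin{equation}\label{theta}
(\alpha,\beta)\mapsto\theta=-\alpha\,\partial_aZ-\beta\,\partial_bZ
\end{equation}
is invertible. So by \eqref{wkb} the cubic oscillators with coefficients $(a+\e\alpha,\,b+\e\beta)$ form a local model over every ball. Lemma \ref{straight} now gives the following.

\begin{lemma}\label{cubic}
A map \eqref{Y} satisfies (RH2) for some $\xi$ if and only if, for small $\e$,
\begin{equation}\label{polar}
Y=M\big(w^4(a+\e\alpha(\e)),\,w^6(b+\e\beta(\e))\big),
\end{equation}
with $\alpha,\beta$ holomorphic at $\e=0$. Then $\xi=e^\theta$, where $\theta$ is the image of $(\alpha(0),\beta(0))$ under \eqref{theta}.
\end{lemma}

\subsection{Poles of Painlev\'e I}
In the fast time $\tau=(t-t_0)/\e$ the system \eqref{PI} is the flow of the vector field
\begin{equation}\label{flow}
\e\frac{\partial}{\partial t}+2p\frac{\partial}{\partial q}+(3q^2+t)\frac{\partial}{\partial p}
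\end{equation}
on the space $\bC^4$ with co-ordinates $(\e,t,q,p)$. This makes sense also at $\e=0$. A solution with a pole at $t_0$ has a Laurent expansion
\begin{equation}\label{laurent}
q=\frac{1}{\tau^2}-\frac{t_0}{5}\tau^2-\frac{\e}{3}\tau^3-\frac{b_0}{7}\tau^4+\cdots,\qquad H=\frac{\e}{\tau}+b_0+O(\tau^3),
\end{equation}
which converges locally uniformly in $(\e,t_0,b_0)\in\bC^3$; see \cite{GLS}. At $\e=0$ it is the Weierstrass function of the curve $p^2=q^3+t_0q+b_0$.

We use $(\e,t_0,b_0,\tau)$, with $\tau$ small, as a chart to attach the divisor $P=\{\tau=0\}$ to $\bC^4$. This gives a complex manifold $\cO$, whose fibres $\cO_{\e,t}$ are Okamoto's spaces of initial conditions \cite{Ok}. The vector field \eqref{flow} is holomorphic on $\cO$ and transverse to $P$.

\begin{lemma}\label{chart}
Put $v=-q/p$ and $h=H+\e p/q$. Then $(\e,t,v,h)$ are co-ordinates near $P=\{v=0\}$, and $h=b_0$ on $P$. A sequence in $\bC^4$ along which $(\e,t)$ converges has a limit in $P$ if and only if $q\to\infty$ and $h$ converges.
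\end{lemma}

\begin{proof}
By \eqref{laurent} we have $v=\tau+O(\tau^5)$ and $h=b_0+O(\tau^3)$. This proves the first claim and one direction of the second. Suppose that $q\to\infty$ and $h$ converges. From $p^2+\e p/q=q^3+tq+h$ we get $p^2/q^3\to1$, so $v\to0$ and $R=qv^2\to1$. The same relation reads
\[R^3-R^2+tv^4R+\e v^5+hv^6=0,\]
and for small $v$ this has exactly one root near $1$. Hence our point coincides with the point near $P$ having the same values of $(\e,t,v,h)$.
\end{proof}

We need two facts from \cite[Section 2]{Mas}. Firstly, taking Stokes data gives a bijection between solutions of Painlev\'e I and points of $V$. Secondly, for $\e=1$ the solution \eqref{laurent} has Stokes data $M(t_0,b_0)$. The normalisation of \cite{Mas} is $\e=-1/2$ with independent variable $-2t$.

Solutions are meromorphic on $\bC$, and Stokes data depend holomorphically on initial conditions. So each $\cO_{1,t}$ is biholomorphic to $V$, holomorphically in $t$, and $M$ is a local isomorphism. By \eqref{equi} and analytic continuation, $\mu$ corresponds to the symmetry \eqref{scale} with $w=\omega$. Undoing the rescaling and evaluating at $t=a$, we see that maps \eqref{Y} correspond bijectively to holomorphic sections
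\begin{equation}\label{section}
\e\mapsto\varsigma(\e)\in\cO_{\e,a},\qquad \e\in\bC^*.
\end{equation}

\subsection{Behaviour near $\e=0$}
Let $\Sigma\subset\cO_{0,a}$ be the curve $H=b$, completed by the point of $P$ with $h=b$. It is an elliptic curve, and the flow of \eqref{flow} acts on it by translations.

\begin{prop}\label{zero}
Condition (RH2) holds for some $\xi$ if and only if $\varsigma$ extends holomorphically to $\e=0$ with $\varsigma(0)\in\Sigma$. If $\varsigma(0)\notin P$ then $\xi$ depends only on $q(0)$, $p(0)$ and $H'(0)$.
\end{prop}

\begin{proof}
The identity \eqref{polar} says that the solution of \eqref{PI} through $\varsigma(\e)$ has a pole with
\[t_0=a+\e\alpha(\e),\qquad b_0=b+\e\beta(\e).\]
Suppose this holds. Then $\varsigma(\e)$ is obtained from this point of $P$ by flowing for the time $-\alpha(\e)$. At $\e=0$ the orbit is the compact curve $\Sigma$, so the flow exists for the time $-\alpha(0)$. It is therefore defined and holomorphic for nearby initial points and times, and $\varsigma$ extends as claimed.

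Conversely, suppose that $\varsigma$ extends, and choose $\alpha_0$ so that the time $\alpha_0$ flow takes $\varsigma(0)$ into $P$. By transversality, every point of $\cO$ near $\varsigma(0)$ reaches $P$ at a time near $\alpha_0$ which depends holomorphically on the point. Let $\alpha(\e)$ be this time for $\varsigma(\e)$. The point reached has $t_0=a+\e\alpha(\e)$, and its co-ordinate $b_0$ is holomorphic in $\e$ and equal to $b$ at $\e=0$. This is \eqref{polar}, and Lemma \ref{cubic} applies.

If $\varsigma(0)\notin P$, the co-ordinate $b_0$ of the point reached is a holomorphic function on a neighbourhood of $\varsigma(0)$ in $\bC^4$. It equals $H$ when $\e=0$, so it has the form $H+\e G$ with $G$ holomorphic. Thus $\alpha(0)=\alpha_0$ and $\beta(0)=H'(0)+G(\varsigma(0))$, which gives the last claim.
\end{proof}

\subsection{Behaviour near $\e=\infty$}

\begin{lemma}\label{inf}
Condition (RH3) holds if and only if $Y$ extends holomorphically to $w=0$.
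\end{lemma}

\begin{proof}
Each $s_k$ is a Laurent polynomial in every chart $\chi_j$. So (RH3) implies that the functions $s_k(Y)$ are meromorphic at $w=0$. By \eqref{Y} they all have the same order $l$ there. If $l<0$ the relation $s_{k-1}s_{k+1}=1+s_k$ gives $2l=l$, which is absurd. Thus $Y$ extends.

Conversely, if $Y$ extends then $Y(0)$ is fixed by $\mu$. Its co-ordinates are then all equal to one root of $s^2=1+s$. So it lies in every cluster torus, and each $X_j$ has a limit in $\bT$.
\end{proof}

In $\cO_{1,0}$ the two fixed points of $\mu$ are the point $q=p=0$, and the point of $P$ with $h=0$. By Lemma \ref{inf}, (RH3) means that the section $\varsigma$, rescaled by \eqref{scale}, tends to one of them as $w\to0$. Note that $h$ rescales in the same way as $H$.

\subsection{Classification}

\begin{proof}[Proof of Theorem \ref{class}]
By Proposition \ref{zero} we must find the holomorphic sections $\varsigma$ over $\bC$ which have $\varsigma(0)\in\Sigma$ and the above behaviour at infinity.

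Suppose first that $\varsigma$ lies in $P$. It is given by an entire function $h(\e)$ with $h(0)=b$, and the condition at infinity is $w^6h\to0$. This means $h=b+\e\beta$, which is case (i).

Otherwise $\varsigma$ meets $P$ in a discrete set, and $q,p$ are meromorphic on $\bC$. By Lemma \ref{chart}, a meromorphic pair defines a holomorphic section over $\bC$ through $\Sigma$ precisely when it satisfies the admissibility conditions at all finite $\e$.

The rescaled section tends to the first fixed point when $w^2q\to0$ and $w^3p\to0$. As $q$ and $p$ are single-valued in $\e$, this means that both are holomorphic at $\e=\infty$. If it tends to the second fixed point, then $w^2q$ has a pole at $w=0$ and $w^6h\to0$. So $q$ has a pole at $\e=\infty$ and $h=O(\e)$, and $p$ is meromorphic there too. Conversely these conditions give $w^2q\to\infty$ and $w^6h\to0$, and Lemma \ref{chart} gives convergence to the second fixed point. Thus the remaining sections are exactly the admissible pairs of rational functions. Distinct sections give distinct maps $Y$, and so distinct solutions.
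\end{proof}

\begin{proof}[Proof of Corollary \ref{corA2}]
The pair $(q,p+\e r)$ is a holomorphic section over $\bC$ through $\Sigma$, so it satisfies (RH1) and (RH2). It is admissible only if $r=0$, and is clearly admissible in that case. This proves (i).

For (ii), choose a root $c$ of $x^3+ax+b$ with $a+\tfrac34c^2\neq0$. This is possible because three distinct numbers cannot have the same square. Put
\begin{equation}\label{example}
z=\kappa\e,\qquad \kappa=-\big(a+\tfrac34c^2\big)^{-1},\qquad q=z^2+c,\qquad p=-z^3-\tfrac32cz.
\end{equation}
Then $H=\kappa\e^2+b$, and $\e p/q=-\kappa\e^2+O(1)$ at infinity. So this pair is admissible. It has the same values of $q(0)$, $p(0)$ and $H'(0)$ as the constant pair $(c,0)$. By Proposition \ref{zero} the two solutions have the same constant term.
\end{proof}

\section{Second case: Dynkin quivers}
\label{sec:dynkin}

We now prove Theorem \ref{main}. Throughout, the monodromy $\bS$ has finite order $N>1$, and we put $w=\e^{-1/N}$ and $\omega=e^{2\pi i/N}$. We first show that solutions come in countably many finite-dimensional families. We then show that none of these families can fill an open set of constant terms.

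\subsection{Continuation to infinity}
Call a rational function $f$ on $\bT$ global if $f\circ\Phi^{-1}$ is a Laurent polynomial for every composite $\Phi$ of mutations starting from $\mathbf{s}_0$.

\begin{lemma}\label{global}
Each character $y_\delta$ is a ratio of two global functions with rational coefficients.
\end{lemma}

\begin{proof}
Consider the cluster algebra with principal coefficients at $\mathbf{s}_0$, with the frozen variables inverted and with its $\bZ^n$-grading by $g$-vectors \cite{FZ4}. The initial cluster variables $x_i$ have degree $e_i$. We identify the characters of $\bT$ with the monomials in the variables $\hat y_i$ of \cite{FZ4}, which have degree zero and mutate as $Y$-variables. In each seed the $g$-vectors and the $c$-vectors are bases, so the Laurent monomials of degree zero are exactly the monomials in the $\hat y_i$ of that seed. By the Laurent phenomenon, every element of degree zero is therefore a global function.

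The last seed of a maximal green sequence has $c$-vectors $-e_i$. By tropical duality \cite{NZ} it has cluster variables $x_i'$ of degree $-e_i$. Now $y_\delta$ is a frozen monomial times some product $\prod x_i^{d_i}$. Both $g=\prod(x_ix_i')^{[-d_i]_+}$ and $y_\delta\, g$ lie in the cluster algebra and have degree zero.
\end{proof}

We may assume that the co-ordinates of $\xi$ are algebraically independent over $\mathbb{Q}$, since the other points lie on countably many hypersurfaces. Then no non-zero Laurent polynomial $F$ with rational coefficients vanishes identically on $X_0$. Indeed, along a general ray in $\Delta_0$ the dominant monomials $y_\delta$ of $F$ share one value $z=Z(\delta)$. By (RH2), the function $e^{z/\e}F(X_0)$ tends to the value at $\xi$ of the sum of these terms, which is non-zero. In particular every composite of mutations can be applied to $X_0$.

\begin{lemma}\label{cont}
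The map $X_0$ continues to a meromorphic map $\hX$ from the whole $w$-plane to $\bT$. We have $X_j=S_j\circ\dots\circ S_1\circ\hX$ on the $j$-th sector, and
\begin{equation}\label{mon}
\hX(w)=\bS\big(\hX(\omega w)\big).
\end{equation}
\end{lemma}

\begin{proof}
For a global function $f$ let $f_j$ be the Laurent polynomial $f\circ(S_j\circ\dots\circ S_1)^{-1}$. Since $\bS^N=\id$ we have $f_{2mN}=f$. By (RH1) the functions $f_j(X_j)$ therefore glue to a meromorphic function of $w\in\bC^*$. By (RH3) it is holomorphic and polynomially bounded near $w=0$, and so it is meromorphic there. Lemma \ref{global} now gives $\hX$. The formula for $X_j$ follows from (RH1) by analytic continuation, and \eqref{mon} is the identity $X_{2m}=X_0$.
\end{proof}

\subsection{Types of solution}
Using Lemma \ref{exist}, fix a local model over each ball with rational centre and rational radius at most $1$. A \emph{type} consists of the following data:
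\begin{itemize}
\item disjoint closed discs $D_0,D_1,\dots,D_r,D_\infty$ in the $w$-sphere, where $D_0$ is centred at $0$ and $D_\infty=\{|\e|\leq\rho\}$, and where $\rho$ and the other centres and radii are rational;
\item a homomorphism $\nu\colon\Gamma\to\bZ$, and composites of mutations $\Phi_1,\dots,\Phi_r$;
\item one of the above balls $B$, which the model embeds in $\bT$ for all $0<|\e|\leq\rho$.
\end{itemize}
There are countably many types. Let $W$ be the complement of the discs. We say that a solution has the given type if
\begin{itemize}
\item[(a)] $\hX$ is a holomorphic map to $\bT$ near $\overline W$;
\item[(b)] $w^{-\nu}\hX$ near $D_0$, and $\Phi_i\circ\hX$ near $D_i$ for $1\leq i\leq r$, are holomorphic maps to $\bT$;
\item[(c)] $X_j=X_j^{\theta(\e)}$ near $D_\infty$, with $\theta(\e)$ holomorphic and taking values in $B$;
\item[(d)] when the factors of $\Phi_i$ are applied in turn to $\hX(\partial D_i)$, each is a local isomorphism at the points concerned, and the same holds for the factors of $\bS^N$ on $\hX(\partial D_0)$ and $\hX(\partial D_\infty)$.
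\end{itemize}

Every regular solution under consideration has a type. Indeed, Lemma \ref{straight} gives (c) for small $\rho$. Outside $D_\infty$ the map $\hX$ has finitely many zeros and poles. We take $\nu$ to be its order at $w=0$, and use regularity at the others to get (b). Condition (d) excludes only a discrete set of radii.

Sending a solution to $\hX|_{\overline W}$ identifies the solutions of one type with a subset of a separable metric space. By the Lindel\"of property it is enough to prove Theorem \ref{main} for the solutions $X'$ of that type which are close to a given one $X$.

\subsection{Finite-dimensional families}
Let $\cB$ be the Banach space of continuous maps $\overline W\to\bC^n$ which are holomorphic on $W$. We write $\hX'=\hX e^u$ with $u\in\cB$ small. For $w$ near $\partial D_i$ and $y\in\bT$ near $\hX(w)$, define
\begin{equation}
G_0(w,y)=\log(w^{-\nu}y),\qquad G_i(w,y)=\log\Phi_i(y)\quad(1\leq i\leq r).
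\end{equation}
Define $G_\infty(w,y)$ on the $j$-th sector to be the point $\theta\in B$ with $X_j^\theta(\e)=S_j\circ\dots\circ S_1(y)$. These definitions agree on adjacent sectors by (RH1).

By (d), each $G_i$ is holomorphic and is a local isomorphism in $y$. By (b) and (c), the functions $G_i(w,\hX(w))$ extend holomorphically over the discs $D_i$. The same holds for $X'$: for $i\neq\infty$ the ratio of the two maps in (b) is close to $1$ on $\partial D_i$, hence on $D_i$, so its logarithm is holomorphic there. Thus $u$ satisfies the following conditions:
\begin{itemize}
\item[($*$)] for each $i$, the function $G_i(w,\hX e^u)$ on $\partial D_i$ has a continuous extension $\psi_i$ to $D_i$ which is holomorphic in the interior;
\item[($**$)] the map $\hX e^u$ satisfies \eqref{mon} on $\partial D_0$.
\end{itemize}
The constant term of $X'$ is $\exp\psi_\infty(\infty)$.

The next lemma is an instance of the finiteness principle for deformations of compact analytic spaces \cite{Dou}. We include the short proof.

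\begin{lemma}\label{finite}
The small $u\in\cB$ satisfying $(*)$ and $(**)$ form an analytic subset $\cA$ of a finite-dimensional complex submanifold of $\cB$.
\end{lemma}

\begin{proof}
Put $g_i(w,u)=G_i(w,\hX(w)e^u)-G_i(w,\hX(w))$. This is defined on a closed annulus around $\partial D_i$, vanishes at $u=0$, and has a local inverse $g_i^{-1}(w,-)$. Choose a circle $C_i$ in this annulus and in the interior of $D_i$. For small $u\in\cB$ let $\eta_i$ be the Cauchy integral on $D_i$ of the boundary function $g_i(w,u(w))$. Define
\[K(u)(w)=\frac{1}{2\pi i}\sum_i\oint_{C_i}\frac{g_i^{-1}(z,\eta_i(z))}{z-w}\,dz,\]
where the $C_i$ are oriented as the boundary of the region containing $W$.

If $u$ satisfies $(*)$, then $\eta_i$ extends $g_i(w,u(w))$ and is small by the maximum principle. So $g_i^{-1}(w,\eta_i(w))$ continues $u$ holomorphically up to $C_i$, and Cauchy's formula gives $u=K(u)$. The map $K$ is holomorphic near $0\in\cB$. Its values extend to uniformly bounded holomorphic functions on a fixed neighbourhood of $\overline W$, so its derivative is compact by Montel's theorem. Thus $\id-K$ has Fredholm derivative at $0$. By the implicit function theorem its small zeros lie in a finite-dimensional submanifold.

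Finally, $(*)$ is the vanishing of certain Fourier coefficients, and $(**)$ is a pointwise identity. Both are families of holomorphic equations in $u$, so they cut out an analytic subset of this submanifold.
\end{proof}

The map $\Theta\colon\cA\to\bC^n$ sending $u$ to $\psi_\infty(\infty)$ is holomorphic. We can write $\cA$ as a countable union of complex manifolds on each of which $\Theta$ has constant rank. We will show that this rank is always less than $n$.

\subsection{The Jacobian}
Suppose that the rank is $n$ somewhere. Then there is a holomorphic family $u(w,\theta)$ in $\cA$, with $\theta$ in a connected open set $U\subset\bC^n$, such that $\psi_\infty(\infty,\theta)=\theta$. Put $c(\theta)=\exp\psi_0(0,\theta)\in\bT$. Near $w=0$ the corresponding meromorphic maps have the form
\begin{equation}\label{lead}
\hX(w,\theta)=\exp\big(\psi_0(w,\theta)\big)\cdot w^\nu=c(\theta)\cdot w^\nu\cdot(1+O(w)).
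\end{equation}
They satisfy \eqref{mon}, by $(**)$ and analytic continuation.

\begin{lemma}\label{jac}
The map $c\colon U\to\bT$ is a local isomorphism.
\end{lemma}

\begin{proof}
We use the Liouville argument familiar from twistor theory \cite{HKLR,GMN1}. Consider $J=\det(\partial u/\partial\theta)$ as a function of $w\in\overline W$. Mutations have logarithmic Jacobian $1$, so on $\partial D_i$ with $i\neq\infty$ we have $J=\det(\partial\psi_i/\partial\theta)$. On $\partial D_\infty$ we have
\[J=\Lambda(\e,\psi_\infty)\cdot\det(\partial\psi_\infty/\partial\theta),\qquad \Lambda(\e,\theta):=\det\big(\partial\log X_j^\theta(\e)/\partial\theta\big).\]
The function $\Lambda$ is independent of $j$, for the same reason, and tends to $1$ as $\e\to0$ by \eqref{model}. So it is holomorphic on the whole disc $|\e|\leq\rho$.

Hence $J$ extends holomorphically to the $w$-sphere, and is constant in $w$. Its value at $w=\infty$ is $1$, and its value at $w=0$ is $\det(\partial\log c/\partial\theta)$.
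\end{proof}

\subsection{Leading terms}

\begin{proof}[Proof of Theorem \ref{main}]
We derive a contradiction from the existence of the family \eqref{lead}. Grade the Laurent polynomials by giving $y_\delta$ degree $\nu(\delta)$. For a non-zero Laurent polynomial $f$, let $\ord f$ be the lowest degree occurring, and let $\init f$ be the part of that degree. Extend both to non-zero rational functions by taking quotients. By Lemma \ref{jac}, for $\theta$ outside a nowhere dense set depending on $f$,
\[f\big(\hX(w,\theta)\big)=(\init f)(c(\theta))\cdot w^{\ord f}\cdot(1+O(w)),\]
with non-zero leading coefficient. Apply this to both sides of the identity $f(\hX(w))=(\bS^*f)(\hX(\omega w))$. Since $c(U)$ is open, we find that for every non-zero $f$
\begin{equation}\label{initial}
\ord(\bS^*f)=\ord f,\qquad \init(\bS^*f)=\omega^{-\ord f}\cdot\init f.
\end{equation}

By \eqref{S}, the function $\bS^*y_\delta$ is a ratio of Laurent polynomials with positive coefficients. So $\init(\bS^*y_\delta)$ is positive at the identity of $\bT$. Then \eqref{initial} shows that the root of unity $\omega^{-\nu(\delta)}$ is positive, and so equals $1$. Hence $\omega^{\ord f}=1$ for every $f$, and $\bS^*$ preserves all initial forms.

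As $\bS\neq\id$, some function $g=\bS^*f-f$ is non-zero. As $\bS^N=\id$, we have
\[\sum_{j=0}^{N-1}(\bS^j)^*g=0.\]
But all the terms have the same order and the same initial form, so the sum has initial form $N\cdot\init g\neq0$. This is the required contradiction.

Thus $\Theta$ has rank less than $n$ on each stratum, and the constant rank theorem proves the first claim. A complex submanifold of positive codimension lies locally in the zero set of a non-zero holomorphic function. Such a function cannot vanish on an open subset of the compact torus, which is totally real of maximal dimension. Its restriction is real analytic, so its zeros there have measure zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ADE}]
We check the hypotheses of Theorem \ref{main} using known results. The heart of the stability condition is of finite length, with finitely many indecomposable objects, and its quiver is mutation equivalent to the given Dynkin quiver. The classes of its stable objects, in order of decreasing phase, form a maximal green sequence \cite{Kel,Qiu}. So the BPS structure is of cluster type.

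Let $I$ be the inversion of $\bT$. Since $S_{-\gamma}=I\circ S_\gamma\circ I$, the monodromy is the square of $\mathrm{DT}=I\circ S_m\circ\dots\circ S_1$. This is the DT transformation of the seed $\mathbf{s}_0$. It is independent of the maximal green sequence, and its conjugacy class is invariant under mutation \cite{Kel,GS}. For a bipartite orientation it is conjugate to the product of the two involutions $\tau_\pm$ of Fomin and Zelevinsky. Let $\mathsf{h}$ be the Coxeter number. By \cite[Section 1]{FZY} this product has order $(\mathsf{h}+2)/2$ if the longest element of the Weyl group is $-1$, and order $\mathsf{h}+2$ otherwise. We have $\mathsf{h}\geq6$ in the first case and $\mathsf{h}\geq3$ in the second. So $\mathrm{DT}$ has finite order at least $4$, and $\bS$ has finite order $N>1$.
\end{proof}

\section{Growth at infinity}
\label{sec:growth}

We return to the A$_2$ quiver and the notation of Section \ref{sec:A2}, and prove Theorem \ref{growth}.

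\subsection{Lower bound}
At any point of $V$, at most three of the five numbers $|s_k|$ exceed $2$. Otherwise, after a cyclic shift, $s_1,\dots,s_4$ would all do so. The defining relations would give $|s_1s_3|\leq2|s_2|$ and $|s_2s_4|\leq2|s_3|$. Hence $|s_1s_4|\leq4$, which is a contradiction.

Take a map \eqref{Y}, and view $s=s_0(Y)$ as a function of $z=\e^{1/5}$. Its values at the five points $\omega^jz$ are the five co-ordinates of a single point of $V$. So on each circle $|z|=R$ the set where $|s|>2$ has angular measure at most $6\pi/5$.

Choose $C>2$ larger than the maximum of $|s|$ on $|z|=1$. Put $\varphi=\log^+(|s|/C)$ for $|z|\geq1$, and $\varphi=0$ on the unit disc. This is a subharmonic function on $\bC$. We use the Carleman-Tsuji estimate \cite[Theorem III.68]{Tsu}: if a non-constant subharmonic function $\varphi\geq0$ is positive on a set of angular measure at most $\vartheta<2\pi$ on each circle $|z|=R$, then $\max_{|z|=R}\varphi\geq cR^{\pi/\vartheta}$ for some $c>0$ and all large $R$. In our case $R^{\pi/\vartheta}=R^{5/6}=|\e|^{1/6}$.

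The bound in Theorem \ref{growth}(i) therefore forces $\varphi=0$. So $Y$ extends to $w=0$, and (RH3) holds by Lemma \ref{inf}. The statement about $E_d$ follows from Corollary \ref{ADE}.

\subsection{Solutions of order $1/4$}
We use the classical bound
\begin{equation}\label{sib}
\log^+|s_k(M(A,B))|\leq C\big(1+|A|^{5/4}+|B|^{5/6}\big).
\end{equation}
To see it, put $L=1+|A|^{1/4}+|B|^{1/6}$. With the normalisation of \cite{Sib}, each $s_k$ is a constant multiple of a Wronskian of two subdominant solutions. On the central ray of its sector, the Liouville-Green estimate bounds such a solution and its derivative by $\exp(CL^5)$ at $|x|=C'L^2$, for a large constant $C'$. Inside this radius the potential is $O(L^6)$, so Gronwall's inequality gives a bound of the same form at $x=0$.

Now take $\alpha,\beta$ constant in \eqref{polar}, so that
\[Y=M(aw^4+\alpha w^{-1},\,bw^6+\beta w)\]
for all $w\in\bC^*$. By Lemma \ref{cubic} these maps realise every constant term. By \eqref{sib} they satisfy $\log^+|s_k|=O(|w|^{-5/4})=O(|\e|^{1/4})$. This proves Theorem \ref{growth}(iii).

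\subsection{Solutions of order $1/6$}
To do better we glue the cubic oscillator to its mirror image. Let $\iota$ be the involution $s_k\mapsto s_{-k}$ of $V$. It satisfies $\iota\mu=\mu^{-1}\iota$. It also fixes $M(0,0)$, whose co-ordinates are all equal. So $g=M^{-1}\circ\iota\circ M$ is a germ of an involution of $(\bC^2,0)$. By \eqref{equi} it conjugates $\operatorname{diag}(\omega^{-1},\omega)$ to its inverse. Its linear part is therefore $(A,B)\mapsto(\lambda B,\lambda^{-1}A)$ for some $\lambda\neq0$.

For $i=\pm1$, let $\mathcal{W}_i$ be the Banach space of absolutely convergent Fourier series on $|w|=1$ whose exponents are congruent to $i$ modulo $5$. We look for elements $(A,B)\in\mathcal{W}_{-1}\times\mathcal{W}_1$ and $(A',B')\in\mathcal{W}_1\times\mathcal{W}_{-1}$ of the form
\begin{align*}
A&=aw^4+\alpha w^{-1}+A_-, & A_-&\in\langle w^{-6},w^{-11},\dots\rangle, & B'&\in\langle w^{-1},w^4,w^9,\dots\rangle,\\
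B&=bw^6+\beta w+B_-, & B_-&\in\langle w^{-4},w^{-9},\dots\rangle, & A'&\in\langle w,w^6,w^{11},\dots\rangle,
\end{align*}
such that $(A,B)=g(A',B')$. This is a holomorphic equation near the origin, with values in $\mathcal{W}_{-1}\times\mathcal{W}_1$. Its derivative in the unknowns is
\[(A_-,B_-,A',B')\mapsto(A_--\lambda B',\ B_--\lambda^{-1}A').\]
This is an isomorphism, because in each row above the two sets of exponents are complementary. So the equation has a solution for all small $(a,b,\alpha,\beta)$. We may assume that $(a,b)$ is small, since replacing it by $(l^4a,l^6b)$ with $l>0$ only rescales $\e$ in the RH problem.

Define $Y=M(A,B)$ for $|w|\geq1$, and $Y=\iota M(A',B')$ for $0<|w|\leq1$. The two expressions agree on the unit circle, so $Y$ is holomorphic on $\bC^*$. It satisfies $Y(\omega w)=\mu Y(w)$ by \eqref{equi}. For small $\e$ it has the form \eqref{polar}, so by Lemma \ref{cubic} its constant term covers a neighbourhood of the identity as $(\alpha,\beta)$ varies. As $w\to0$ we have $A'=O(1)$ and $B'=O(w^{-1})$. By \eqref{sib},
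\[\log^+|s_k|=O(|w|^{-5/6})=O(|\e|^{1/6}).\]
This proves Theorem \ref{growth}(ii).

\begin{remark}
In \cite{BD} the Joyce structure tau function is restricted to the locus $r=0$, because this gives a natural Lagrangian in the twistor fibre at infinity. For Painlev\'e I, Corollary \ref{corA2} characterises this locus in terms of the RH problem: it is exactly where the pencil satisfies (RH3). Theorem \ref{main} shows that for a Dynkin quiver of rank at least two, any construction of a Joyce structure from regular solutions must use a weaker condition at infinity. It would be interesting to find the critical order of growth for the other Dynkin quivers, and to decide whether $E_{1/6}=\bT$.
\end{remark}

\end{document}
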